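\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[breaklinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{question}[equation]{Question}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\newtheorem{ucor}[utheorem]{Corollary}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pn}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title[An arbitrary function on the diagonal blocks]{Positivity preservers\\ with an arbitrary function on the diagonal blocks}
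\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Schoenberg and Rudin [\textit{Duke Math.\ J.} 1942, 1959] and Herz [\textit{Ann.\ Inst.\ Fourier} 1963], the entrywise positivity preservers in all dimensions are the power series with nonnegative coefficients. Vishwakarma [\textit{Trans.\ Amer.\ Math.\ Soc.} 2023] considered pairs $(g,f)$ in which $g$ acts on prescribed diagonal blocks and $f$ acts elsewhere. For disjoint blocks, not all of size one, he found the preservers when $g$ is a monomial and asked about general $g$.

We answer this question for every sequence of block patterns, over discs and intervals, with no assumption on either function. The function $f$ is always a real power series. Positivity in all dimensions is equivalent to explicit conditions on coefficients together with finitely many matrix inequalities of fixed size. We find the exact range of the ratios of coefficients, and all sequences for which every preserver is a sum of monomial preservers.

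The fixed-size inequalities cannot in general be replaced by an efficient test unless $\mathrm{P}=\mathrm{NP}$. Recognizing polynomial pairs that are preservers is coNP-hard even over $(0,1)$, where the fixed-dimensional problem for one function is solvable in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns entrywise operations that preserve positive semidefiniteness in every dimension. Let $\Pn_n$ be the cone of $n\times n$ Hermitian positive semidefinite matrices, and let $\Pn_n(I)$ consist of those with entries in $I$. Throughout, $0<\rho\leq\infty$ and $I$ is one of the domains
\[
D(0,\rho),\qquad (-\rho,\rho),\qquad [0,\rho),\qquad (0,\rho).
\]
Functions on the disc are complex valued, and functions on the intervals are real valued. A \emph{monomial} $z^\nu$ means $z^j\overline z^k$ on the disc, where $\nu=(j,k)\in\Z_{\geq0}^2$, and an ordinary power with $\nu\in\Z_{\geq 0}$ on an interval. Its degree is $|\nu|$, and $0^0:=1$.

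The Schur product theorem \cite{Schur} says that $\Pn_n$ is closed under the entrywise product $\circ$. Hence $A^{\circ\nu}:=(a_{ij}^\nu)$ lies in $\Pn_n$ whenever $A$ does. The classical converse reads as follows; see also \cite{FMP,GKR} for the various domains.

\begin{theorem}[Schoenberg \cite{Schoenberg}, Rudin \cite{Rudin}, Herz \cite{Herz}, Vasudeva \cite{Vasudeva}]\label{classical}
For a function $f$ on $I$, the following are equivalent:
\begin{itemize}
\item[1.] $f[A]:=(f(a_{ij}))\in\Pn_n$ for all $n\geq1$ and $A\in\Pn_n(I)$.
\item[2.] $f(z)=\sum_\nu f_\nu z^\nu$ on $I$, with every $f_\nu\geq0$.
\end{itemize}
\end{theorem}

Guillot and Rajaratnam \cite{GR} proved an analogue for functions that act off the diagonal only. Vishwakarma \cite{V} placed both results in one framework. Given a family $T$ of subsets of $[n]:=\{1,\dots,n\}$ and two functions $g,f$, put
\[
\big((g,f)_T[A]\big)_{ij}:=
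\begin{cases}
g(a_{ij})&\text{if some member of $T$ contains both $i$ and $j$},\\
f(a_{ij})&\text{otherwise}.
\end{cases}
\]
Call $(g,f)$ a \emph{preserver} for a sequence $(T_n)_{n\geq1}$ if $(g,f)_{T_n}[A]\in\Pn_n$ for all $n$ and all $A\in\Pn_n(I)$.

If the relation of lying in a common member of $T_n$ fails to be transitive for some $n$, then $g=f$ by \cite[Section 5]{V}, and Theorem~\ref{classical} applies. Otherwise each $T_n$ may be taken to be a \emph{subpartition}, that is, a family of disjoint nonempty subsets of $[n]$, called \emph{blocks}. The case of singleton blocks is also settled in \cite{V}. For larger blocks the known result is the following.

\begin{theorem}[Vishwakarma \cite{V}]\label{Vthm}
Let the $T_n$ be subpartitions, with $T_n\neq\{[n]\}$ for $n\geq2$, and suppose some block has at least two elements. Let $g(z)=\alpha z^\nu$ with $\alpha>0$. The following are equivalent:
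\begin{itemize}
\item[1.] $(g,f)$ is a preserver for $(T_n)_{n\geq1}$.
\item[2.] $f=cg$. Here $c\in[-1/(K-1),1]$ if each $T_n$ covers $[n]$ and $K:=\sup_n|T_n|$ is finite, and $c\in[0,1]$ otherwise.
\end{itemize}
\end{theorem}

The threshold $-1/(K-1)$ for general partitions is attributed in \cite{V} to Khare. That paper closes with the problem of removing the hypothesis on $g$, and the account in the survey \cite{Khare} has the same hypothesis.

\begin{question}[\cite{V}]\label{Q}
What are the preservers $(g,f)$ when $g$ is not assumed to be a monomial?
\end{question}

Any answer must involve matrices of fixed size. Indeed, if $f=0$ and the largest block has $d$ elements, we are asking which $g$ preserve positivity on $\Pn_d(I)$. For this old problem see \cite{FH,BGKP,KT}. Over positive intervals it was solved recently.

\begin{theorem}[Bouthat--Guillot \cite{BG}]\label{BGthm}
Let $I=(0,\rho)$, $d\geq1$ and $\phi\in C^{2d-2}(I)$. The following are equivalent:
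\begin{itemize}
\item[1.] $\phi[A]\in\Pn_d$ for all $A\in\Pn_d(I)$.
\item[2.] For all $x\in I$, we have $\phi^{(k)}(x)\geq0$ for $0\leq k<d$, and
\[
\big((x\tfrac{d}{dx})^{i+j}\phi(x)\big)_{i,j=0}^{d-1}\in\Pn_d.
\]
\end{itemize}
\end{theorem}

A distributional version in \cite{BG} covers nonsmooth $\phi$.

We answer Question~\ref{Q} for all sequences of subpartitions, up to this unavoidable fixed-dimensional part. It is natural to guess that Theorem~\ref{Vthm} simply holds term by term. For partitions into $K$ blocks that all grow, this follows quickly from Theorem~\ref{classical}; compare the operator-valued forms of Schoenberg's theorem in \cite{DP}. In general the guess is false. Bounded blocks interact with growing ones through a third power series, which depends nonlinearly on $(g,f)$ and lets different monomials compensate for one another. We compute this series and determine exactly when the guess is correct.

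Section~\ref{main} states the results. Sections~\ref{secA}, \ref{secB} and \ref{secC} prove Theorems~\ref{TA}, \ref{TB} and \ref{TC}, treating the four domains together.

\section{Main Results}\label{main}

From now on the $T_n$ are subpartitions, and $T_n\neq\{[n]\}$ for all large $n$ (see Remark~\ref{whole}). An index in no block is \emph{free}. We write $\one_n$ for the $n\times n$ matrix of ones, $\be_n$ for the column of $n$ ones, and $I_s$ for the domain of the same type as $I$ with $s$ in place of $\rho$.

\begin{defn}
A \emph{series} on $I$ is a function $\phi(z)=\sum_\nu\phi_\nu z^\nu$ such that $\sum_\nu|\phi_\nu|x^{|\nu|}<\infty$ for $0<x<\rho$. It is \emph{real} if every $\phi_\nu$ is real.

For $0\leq d\leq\infty$, let $\cC_d$ be the set of functions $\phi$ on $I$ such that $\phi[A]\in\Pn_n$ for all integers $1\leq n\leq d$ and all $A\in\Pn_n(I)$.
\end{defn}

The coefficients of a series are determined by its values on any $I_s\subseteq I$. On the disc, write $z=xe^{i\theta}$ and compare first powers of $x$, then powers of $e^{i\theta}$. The class $\cC_0$ contains all functions, $\cC_1$ consists of those that are nonnegative on $I\cap[0,\infty)$, and $\cC_\infty$ is described by Theorem~\ref{classical}.

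\begin{defn}
A \emph{shape} is a list $\sigma=(\lambda_1,\lambda_2,\dots;r)$ with entries in $\Z_{\geq0}\cup\{\infty\}$ and $\lambda_1\geq\lambda_2\geq\cdots$. Order and convergence of shapes are coordinatewise. We omit trailing zeros and use exponents for repetition.
\begin{itemize}
\item[1.] The \emph{size} of $\sigma$ is $|\sigma|:=r+\sum_j\lambda_j$, and its \emph{width} is $r+\#\{j:\lambda_j>0\}$.
\item[2.] If the width is finite and exactly $p$ of the $\lambda_j$ are infinite, then $\sigma$ has \emph{$p$ infinite blocks} and \emph{remainder} $\sigma':=(\lambda_{p+1},\lambda_{p+2},\dots;r)$. Note that $|\sigma'|<\infty$.
\item[3.] The shape $\sh(T)$ of a subpartition lists its block sizes in nonincreasing order, and then its number of free indices.
\item[4.] A pair $(g,f)$ \emph{preserves} $\sigma$ if $(g,f)_T[A]\in\Pn_n$ for every $n\geq 1$, every subpartition $T$ of $[n]$ with $\sh(T)\leq\sigma$, and every $A\in\Pn_n(I)$.
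\item[5.] A \emph{limit shape} of $(T_n)$ is a subsequential limit of $\sh(T_n)$. An integer $n$ is \emph{exceptional} if $\sh(T_n)$ lies below no limit shape.
\end{itemize}
\end{defn}

Preserving a shape of finite size $m$ amounts to a single $m\times m$ matrix inequality on $\Pn_m(I)$, by Lemma~\ref{restrict}. If the $T_n$ are the traces on $[n]$ of one family of disjoint sets of positive integers, then their shapes increase. In that case there is one limit shape and no exceptional integer.

Our first result answers Question~\ref{Q}.

\begin{utheorem}\label{TA}
The sequence $(T_n)$ has finitely many maximal limit shapes and finitely many exceptional integers. For arbitrary functions $g,f$ on $I$, the following are equivalent:
\begin{itemize}
\item[1.] $(g,f)$ is a preserver for $(T_n)$.
\item[2.] $(g,f)$ preserves $\sh(T_n)$ for each exceptional $n$, and the following holds for each maximal limit shape $\sigma=(\lambda_1,\lambda_2,\dots;r)$.
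\begin{itemize}
\item[a.] If $\sigma$ has infinite width, then $f\in\cC_\infty$ and $g-f\in\cC_{\lambda_1}$.
\item[b.] If $\sigma$ has finite width and $p$ infinite blocks, then $g$ and $f$ are real series, and for all $\nu$,
\begin{equation}\label{coef}
g_\nu+(p-1)f_\nu\geq0,\qquad (p-1)(g_\nu-f_\nu)\geq0.
\end{equation}
If in addition $\sigma'\neq0$, then $f_\nu=0$ whenever $g_\nu+(p-1)f_\nu=0$, the formula
\begin{equation}\label{hdef}
h(z):=\sum_{\nu:\,f_\nu\neq0}\frac{p\,f_\nu^2}{g_\nu+(p-1)f_\nu}\,z^\nu
\end{equation}
defines a series on $I$, and $(g-h,f-h)$ preserves $\sigma'$.
\end{itemize}
\end{itemize}
If the exceptional integers are ignored, then $(2)$ characterizes the pairs that preserve positivity for all sufficiently large $n$.
\end{utheorem}

For example, let $T_1=\{\{1\}\}$ and $T_n=\{[n-1],\{n\}\}$ for $n\geq 2$. The preservers are the pairs of real series with $g_\nu\geq0$, with $f_\nu=0$ whenever $g_\nu=0$, and with
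\[
\sum_{\nu:\,g_\nu>0}\frac{f_\nu^2}{g_\nu}\,x^{|\nu|}\leq g(x)\qquad(0<x<\rho).
\]
Thus $(1+z+z^2,\,cz)$ is a preserver over $\C$ exactly when $c\in[-\sqrt3,\sqrt3]$, whereas $(z,cz)$ requires $c\in[-1,1]$.

The next result gives the intervals that replace those of Theorem~\ref{Vthm}. Write $\lambda_j(n)$ for the size of the $j$th largest block of $T_n$. Call $(T_n)$ \emph{wide} if the widths of its shapes are unbounded, and \emph{split} if $\min\{\lambda_1(n),n-\lambda_1(n)\}$ is unbounded. For a sequence that is not wide, let $P\geq1$ be the largest $j$ for which $\lambda_j(n)$ is unbounded.

\begin{utheorem}\label{TB}
Suppose some $T_n$ has a block other than $[n]$. A real number $c$ equals $f_\nu/g_\nu$, for some preserver consisting of real series and some $\nu$ with $g_\nu>0$, if and only if:
\begin{itemize}
\item[(i)] $c\leq1$, if the sequence is split;
\item[(ii)] $c\geq0$, if the sequence is wide;
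\item[(iii)] $1+(P-1)c\geq0$, if the sequence is not wide, with strict inequality if some limit shape with $P$ infinite blocks has nonzero remainder.
\end{itemize}
Each such $c$ is attained by polynomials. Furthermore, the following are equivalent:
\begin{itemize}
\item[1.] Every preserver is a pair of real series for which each $(g_\nu z^\nu,f_\nu z^\nu)$ is itself a preserver.
\item[2.] One of the following holds:
\begin{itemize}
\item[a.] The sequence is wide and split.
\item[b.] It is not wide, $P\geq2$, and each $T_n$ partitions $[n]$ into at most $P$ blocks.
\end{itemize}
\end{itemize}
The preservers are then exactly the pairs of real series that satisfy, for all $\nu$,
\[
0\leq f_\nu\leq g_\nu\quad\text{in case {\rm(2.a)}},\qquad
-\frac{g_\nu}{P-1}\leq f_\nu\leq g_\nu\quad\text{in case {\rm(2.b)}}.
\]
\end{utheorem}

In view of Theorem~\ref{BGthm}, one might hope that over positive intervals the condition on the remainder always reduces to a short list of inequalities in one variable. Our third result is an obstruction, already for remainders whose blocks are singletons. Let $T^{(q)}_n$ be the trace on $[n]$ of
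\[
\big\{\{2\},\dots,\{q+1\},\{q+2,q+3,\dots\}\big\}.
\]
Its limit shape is $(\infty,1^q;1)$, and no integer is exceptional.

\begin{utheorem}\label{TC}
Let $I$ be any of the four domains, with $\rho=1$. Given $q$ in unary and polynomials $g,f$, presented by their full lists of rational coefficients, it is coNP-hard to decide whether $(g,f)$ is a preserver for $(T_n^{(q)})_{n\geq1}$. On the disc, polynomials are in $z$ and $\overline z$.
\end{utheorem}

By contrast, over $(0,1)$ membership of a rational polynomial in $\cC_d$, with $d$ in unary, is decidable in polynomial time. By Theorem~\ref{BGthm}, one checks the signs on $(0,1)$ of $d$ derivatives and of the $d$ nontrivial coefficients of a characteristic polynomial, all of which are univariate polynomials.

The fixed-size conditions do simplify in many cases; see Table~\ref{table}.

\begin{ucor}\label{CD}
For every preserver $(g,f)$, the function $f$ is a real series. Moreover:
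\begin{itemize}
\item[1.] Let $d:=\sup_n\lambda_1(n)$, and suppose some limit shape of infinite width has $\lambda_1=d$. Then $(g,f)$ is a preserver if and only if $f\in\cC_\infty$ and $g-f\in\cC_d$.
\item[2.] Given the other conditions of Theorem~{\rm\ref{TA}(2.b)}, the last one is equivalent to:
\begin{itemize}
\item[a.] $g-h\in\cC_d$, if $\sigma'=(d;0)$;
\item[b.] $f-h\in\cC_d$, if $\sigma'=(0;d)$;
\item[c.] $qh\leq g+(q-1)f$ on $I$, if $\sigma'=(1^q;0)$ with $q\leq p$, and $I\subseteq[0,\infty)$.
\end{itemize}
\end{itemize}
\end{ucor}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|}
\hline
Shape & Condition on $(g,f)$\\
\hline\hline
infinite width, $\lambda_1=\infty$ & $0\leq f_\nu\leq g_\nu$\\
infinite width, $\lambda_1=d$ & $f_\nu\geq0$ and $g-f\in\cC_d$\\
\hline
$(\infty^p;0)$, $p\geq2$ & $-g_\nu/(p-1)\leq f_\nu\leq g_\nu$\\
\hline
$(\infty^p,d;0)$ & $g-h\in\cC_d$\\
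$(\infty^p;d)$ & $f-h\in\cC_d$\\
$(\infty^p,1^q;0)$, $1\leq q\leq p$, $I\subseteq[0,\infty)$ & $qh\leq g+(q-1)f$\\
\hline
\end{tabular}
\medskip
\caption{Here $1\leq d<\infty$. The last three rows also require \eqref{coef} and that \eqref{hdef} be a well-defined series. Over $(0,\rho)$, each condition involving $\cC_d$ is made explicit by \cite{BG}.}
\label{table}
\end{table}

\section{Proof of Theorem~\ref{TA}}\label{secA}

We first reduce the sequence to its limit shapes, and then treat one shape at a time. Observe that $\sh(T)\leq(\lambda_1,\lambda_2,\dots;r)$ exactly when $T$ has at most $r$ free indices and its blocks $U$ can be assigned distinct labels $j$ with $|U|\leq\lambda_j$. To \emph{compress} a matrix $M$ by $Z$ is to form $Z^*MZ$.

\begin{lemma}\label{restrict}
Let $T$ be a subpartition of $[n]$. If $(g,f)_T[A]\in\Pn_n$ for all $A\in\Pn_n(I)$, then $(g,f)$ preserves $\sh(T)$.
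\end{lemma}

\begin{proof}
Let $S$ be a subpartition of $[m]$ with $\sh(S)\leq\sh(T)$. Embed $[m]$ in $[n]$ so that distinct blocks go into distinct blocks and free indices go to free indices. Any $B\in\Pn_m(I)$, placed on the image, extends to some $A\in\Pn_n(I)$ by repeating a row and column. Then $(g,f)_S[B]$ is a principal submatrix of $(g,f)_T[A]$, up to reordering.
\end{proof}

\begin{lemma}\label{compact}
\leavevmode
\begin{itemize}
\item[1.] If $\sh(T_{n_k})\to\sigma$ and $\tau\leq\sigma$ has finite size, then $\tau\leq\sh(T_{n_k})\leq\sigma$ for all large $k$. In particular, $\sigma$ has infinite size and width at least $2$.
\item[2.] There are finitely many maximal limit shapes, every limit shape lies below one of them, and there are finitely many exceptional integers.
\end{itemize}
\end{lemma}

\begin{proof}
The shapes form a closed subset of a countable product of copies of $\Z_{\geq0}\cup\{\infty\}$, hence a compact metrizable space. For any shape $\sigma$, the nonincreasing sequence $(\lambda_j)$ is constant from some index $j_0$ on. So $\{\tau:\tau\leq\sigma\}$ is defined by upper bounds on the first $j_0$ coordinates and on $r$. Each of these bounds is an open condition, so this set is open.

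This gives the upper bound in (1). The lower bound holds because $\tau$ has finitely many nonzero coordinates, all finite. The last claim of (1) follows from the upper bound and from $T_n\neq\{[n]\}$.

The set of limit shapes is compact, so it is covered by finitely many sets $\{\tau:\tau\leq\sigma_i\}$ with each $\sigma_i$ a limit shape. We may take the $\sigma_i$ pairwise incomparable, and they are then precisely the maximal limit shapes. If $\sh(T_n)$ lay outside this open union for infinitely many $n$, so would some limit shape. This proves (2).
\end{proof}

The identity $(g,f)_T[A]=f[A]+(g-f,0)_T[A]$, whose last term is block diagonal, gives a sufficient condition for any shape:
\begin{equation}\label{easy}
f\in\cC_{|\sigma|}\ \text{ and }\ g-f\in\cC_{\lambda_1}
\quad\Longrightarrow\quad (g,f)\text{ preserves }\sigma.
\end{equation}
For infinite width the converse holds. The proof extends the tensoring argument of \cite{GR}, which is also used in \cite{V}.

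\begin{prop}\label{wide}
A pair $(g,f)$ preserves a shape $\sigma$ of infinite width if and only if $f\in\cC_\infty$ and $g-f\in\cC_{\lambda_1}$.
\end{prop}

\begin{proof}
By \eqref{easy}, only necessity needs proof. Let $A\in\Pn_n(I)$ and $k\geq1$. If $r=\infty$, let all $kn$ indices of $\one_k\otimes A$ be free, and put $D=0$. Otherwise every $\lambda_j\geq1$; let all these indices be singleton blocks, and put $D=\diag((g-f)(a_{ii}))$. In both cases
\[
\one_k\otimes f[A]+\Id_k\otimes D\succeq0.
\]
Compressing by $k^{-1}\be_k\otimes\Id_n$ gives $f[A]+D/k\succeq0$. Letting $k\to\infty$ shows that $f\in\cC_\infty$.

If $n\leq\lambda_1$, adjoin a further copy of $A$ whose indices form one block. This yields
\[
\one_{k+1}\otimes f[A]+\big((g-f)[A]\oplus(\Id_k\otimes D)\big)\succeq0.
\]
Compression by $(1,-1/k,\dots,-1/k)^T\otimes\Id_n$ removes the first term and leaves $(g-f)[A]+D/k\succeq0$. Again let $k\to\infty$.
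\end{proof}

For finite width we shall take a Schur complement with respect to the infinite blocks. The tool is the standard membership criterion for a reproducing kernel Hilbert space \cite{Aronszajn}, in the following form.

\begin{lemma}\label{rkhs}
Let $\omega_\nu\geq0$ be summable, let $\phi:I_1\to\C$, and let $C\geq0$. Suppose that for all $L\geq 1$ and $t_1,\dots,t_L\in I_1$,
\[
\begin{pmatrix}
\big(\sum_\nu\omega_\nu(t_k\overline{t_l})^\nu\big)_{k,l}&(\phi(t_k))_k\\
(\overline{\phi(t_l)})_l&C
\end{pmatrix}\succeq0.
\]
Then $\phi$ is a series on $I_1$, we have $\phi_\nu=0$ whenever $\omega_\nu=0$, and
\[
\sum_{\nu:\,\omega_\nu>0}|\phi_\nu|^2/\omega_\nu\leq C.
\]
\end{lemma}

\begin{proof}
Put $v_t:=(\sqrt{\omega_\nu}\,t^\nu)_\nu\in\ell^2$. The hypothesis gives
\[
\Big|\sum_k\xi_k\phi(t_k)\Big|^2\leq C\,\Big\|\sum_k\xi_kv_{t_k}\Big\|^2\qquad(\xi\in\C^L).
\]
So $v_t\mapsto\phi(t)$ extends to a linear functional of norm at most $\sqrt C$ on the closed span of the $v_t$. By the Riesz theorem, $\phi(t)=\sum_\nu y_\nu\sqrt{\omega_\nu}\,t^\nu$ with $\sum_\nu|y_\nu|^2\leq C$. The coefficients $\phi_\nu=y_\nu\sqrt{\omega_\nu}$ are absolutely summable and have the stated properties.
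\end{proof}

\begin{prop}\label{narrow}
Let $\sigma$ have finite width at least $2$, and $p\geq1$ infinite blocks. Then $(g,f)$ preserves $\sigma$ if and only if the conditions of Theorem~{\rm\ref{TA}(2.b)} hold.
\end{prop}

\begin{proof}
Suppose $(g,f)$ preserves $\sigma$, and put $\gamma:=(g+(p-1)f)/p$.

\smallskip
\noindent\emph{Step 1: the infinite blocks.} For $X\in\Pn_n(I)$, apply the pair to $\one_p\otimes X$, with each copy of $[n]$ as a block. We obtain
\begin{equation}\label{copies}
\Id_p\otimes(g-f)[X]+\one_p\otimes f[X]\succeq0.
\end{equation}
Compression by $p^{-1}\be_p\otimes\Id_n$ gives $\gamma[X]\succeq0$. If $p\geq2$, compression by $(1,-1,0,\dots,0)^T\otimes\Id_n$ gives $(g-f)[X]\succeq0$. By Theorem~\ref{classical}, $\gamma$ is a series with $\gamma_\nu\geq0$, and for $p\geq2$ both $g$ and $f$ are real series satisfying \eqref{coef}. If $\sigma'=0$ then $p\geq2$ and necessity is proved. So assume $\sigma'\neq0$.

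\smallskip
\noindent\emph{Step 2: test matrices.} Let $S$ be a subpartition of $[m]$ with $\sh(S)\leq\sigma'$, and let
$\left(\begin{smallmatrix}X&Y\\Y^*&B\end{smallmatrix}\right)\in\Pn_{n+m}(I)$.
Take $p$ copies of the first $n$ indices, make each copy a block, and use $S$ on the last $m$ indices. Apply the pair, and compress by $(p^{-1}\be_p\otimes\Id_n)\oplus\Id_m$. The result is
\begin{equation}\label{avg}
\begin{pmatrix}\gamma[X]&f[Y]\\ f[Y^*]&(g,f)_S[B]\end{pmatrix}\succeq0.
\end{equation}
Now fix $B\in\Pn_m(I)$ and $\zeta\in\C^m$. For $u=(t_1,\dots,t_L,1)^T$ with $t_k\in I_1$, the positive semidefinite matrix $uu^*\otimes B$ has entries in $I$. Use it in \eqref{avg} and compress by $\Id_{L+1}\otimes\zeta$. This verifies the hypothesis of Lemma~\ref{rkhs} for
\begin{equation}\label{data}
\omega_\nu=\gamma_\nu\,\zeta^*B^{\circ\nu}\zeta,\qquad
\phi(t)=\zeta^*f[tB]\zeta,\qquad
C=\zeta^*(g,f)_S[B]\zeta.
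\end{equation}
The $\omega_\nu$ are nonnegative by the Schur product theorem, and their sum is $\zeta^*\gamma[B]\zeta$.

\smallskip
\noindent\emph{Step 3: regularity.} Take $m=1$, $\zeta=1$ and $B=(x)$ with $0<x<\rho$. By Lemma~\ref{rkhs}, $t\mapsto f(tx)$ is a series on $I_1$. So $f$ is a series on every $I_x$, and hence on $I$ by uniqueness of coefficients. Since \eqref{avg} is Hermitian, $f(\overline z)=\overline{f(z)}$ on $I$, and the coefficients are real. If $p=1$ then $g=\gamma$, so \eqref{coef} now holds for every $p$. The lemma also shows that $f_\nu=0$ when $\gamma_\nu=0$, and that
\[
\sum_{\nu:\,\gamma_\nu>0}\frac{f_\nu^2}{\gamma_\nu}\,x^{|\nu|}<\infty\qquad(0<x<\rho).
\]
Thus \eqref{hdef} defines a series on $I$.

\smallskip
\noindent\emph{Step 4: the remainder.} For general $B$ and $\zeta$ in \eqref{data}, we now know that $\phi_\nu=f_\nu\,\zeta^*B^{\circ\nu}\zeta$. The inequality of Lemma~\ref{rkhs} becomes
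\[
\zeta^*h[B]\zeta\leq\zeta^*(g,f)_S[B]\zeta.
\]
Since $(g,f)_S[B]-h[B]=(g-h,f-h)_S[B]$, the pair $(g-h,f-h)$ preserves $\sigma'$.

\smallskip
\noindent\emph{Step 5: sufficiency.} Assume the conditions, first with $\sigma'\neq0$. Let $T$ be a subpartition of $[n]$ with $\sh(T)\leq\sigma$, and let $A\in\Pn_n(I)$. Let $U_1,\dots,U_p$ be the $p$ largest blocks, padded with empty sets if necessary, and let $U_{p+1}$ contain all other indices. The subpartition $S$ induced on $U_{p+1}$ has $\sh(S)\leq\sigma'$. Define
\[
M_\nu:=\begin{pmatrix}(g_\nu-f_\nu)\Id_p+f_\nu\one_p&f_\nu\be_p\\ f_\nu\be_p^T&h_\nu\end{pmatrix}.
\]
This is orthogonally similar to
\[
(g_\nu-f_\nu)\Id_{p-1}\ \oplus\
\begin{pmatrix}g_\nu+(p-1)f_\nu&\sqrt p\,f_\nu\\ \sqrt p\,f_\nu&h_\nu\end{pmatrix}.
\]
The $2\times2$ matrix has nonnegative diagonal and zero determinant, so $M_\nu\succeq0$. Let $\widehat M_\nu\in\Pn_n$ take the value $(M_\nu)_{kl}$ on $U_k\times U_l$. If $B$ is the principal submatrix of $A$ on $U_{p+1}$, then comparison of entries gives
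\[
(g,f)_T[A]=\sum_\nu\widehat M_\nu\circ A^{\circ\nu}+\big(0\oplus(g-h,f-h)_S[B]\big).
\]
The sum converges absolutely and every term is positive semidefinite. If $\sigma'=0$, then $U_{p+1}$ is empty, and the same argument works with the upper left $p\times p$ corner of $M_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
The finiteness claims are Lemma~\ref{compact}(2). If $(g,f)_{T_n}[-]$ preserves positivity for all large $n$, then $(g,f)$ preserves every limit shape, by Lemmas~\ref{restrict} and \ref{compact}(1). Conversely, a pair that preserves the maximal limit shapes preserves $\sh(T_n)$ for every nonexceptional $n$. A limit shape has infinite size and width at least $2$, so if its width is finite it has $p\geq1$ infinite blocks. Propositions~\ref{wide} and \ref{narrow} complete the proof.
\end{proof}

\begin{remark}\label{whole}
If $T_n=\{[n]\}$ is allowed infinitely often, the only new limit shape is $(\infty;0)$. Its condition is $g\in\cC_\infty$, and Theorem~\ref{TA} holds with this condition in place of (2.b) for that shape.
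\end{remark}

\begin{proof}[Proof of Corollary~\ref{CD}]
There is at least one maximal limit shape, and in both cases of Theorem~\ref{TA} the function $f$ is a real series. Part (1) follows from Proposition~\ref{wide} and \eqref{easy}. Parts (2.a) and (2.b) restate the definitions, and (2.c) for $q=1$ is a case of (2.a).

Let $2\leq q\leq p$, and put $G:=g-f\in\cC_\infty$ and $F:=f-h$. The remainder condition is
\[
F[B]+\diag(G(b_{ii}))\succeq0\qquad\text{for all }B\in\Pn_q(I).
\]
Taking $B=x\one_q$ gives $G+qF\geq0$, which is the inequality in (2.c). Conversely, assume this inequality. As $I\subseteq[0,\infty)$, we have
\[
G(x)-pF(x)=\sum_{\nu:\,g_\nu+(p-1)f_\nu>0}\frac{(g_\nu-f_\nu)^2}{g_\nu+(p-1)f_\nu}\,x^\nu\geq0.
\]
Hence $|F|\leq G/q$ on $I$, and so $|F(b_{ij})|\leq\sqrt{G(b_{ii})G(b_{jj})}/q$. The Cauchy--Schwarz inequality now gives $|\zeta^*F[B]\zeta|\leq\sum_iG(b_{ii})|\zeta_i|^2$, as required.
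\end{proof}

\section{Proof of Theorem~\ref{TB}}\label{secB}

We show that the fixed-size conditions of Theorem~\ref{TA} can be met whatever the value of one coefficient of high degree. For this we dominate one power by its neighbours. Inequalities of this type are proved in \cite{BGKP} for bounded discs and in \cite{KT} for $(0,\infty)$. We need one on all of $\C$. As in those papers, we pass from rank one to arbitrary rank by the argument of FitzGerald and Horn \cite{FH}. Put
\[
Q_m(z):=\sum_{0\leq k\leq2m,\ k\neq m}z^k.
\]

\begin{lemma}\label{dom}
For each $m\geq1$ there is $C_m>0$ such that $A^{\circ m}\preceq C_mQ_m[A]$ for all $A\in\Pn_m$.
\end{lemma}

\begin{proof}
First let $A=uu^*$, and put $\theta:=4m$. One of the $m+1$ disjoint intervals $(\theta^{2j-1},\theta^{2j+1})$, $0\leq j\leq m$, contains no $|u_i|$. For this $j$, put $s:=\theta^{2j}$ and $v:=u/s$. Each $|v_i|$ is at most $1/\theta$ or at least $\theta$. The expression
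\[
R(z):=z^m\prod_{|v_i|<1}(1-v_i/z)\prod_{|v_i|>1}(1-z/v_i)
\]
is a polynomial of degree at most $2m$, divisible by every $z-v_i$. The moduli of the coefficients of $R(z)-z^m$ sum to at most $(1+1/\theta)^m-1<1/2$. Solving $R(v_i)=0$ for the term of degree $m$ gives
\[
v^{\circ m}=\sum_{0\leq k\leq 2m,\ k\neq m}\alpha_kv^{\circ k},\qquad\sum_k|\alpha_k|\leq1.
\]
By the Cauchy--Schwarz inequality, $(vv^*)^{\circ m}\preceq Q_m[vv^*]$. Since $1\leq s\leq\theta^{2m}$, rescaling gives $(uu^*)^{\circ m}\preceq\theta^{4m^2}Q_m[uu^*]$.

This settles $m=1$. For $m\geq2$, take inductively $C_m:=\max\{\theta^{4m^2},mC_{m-1}\}$ and $\phi:=C_mQ_m-z^m$. The polynomial $\phi'-m(C_{m-1}Q_{m-1}-z^{m-1})$ has nonnegative coefficients, so $\phi'$ preserves positivity on $\Pn_{m-1}$. Given $A\in\Pn_m$, let $u$ be its last column divided by $\sqrt{a_{mm}}$, or $u=0$ if $a_{mm}=0$. Then $B:=A-uu^*$ is positive semidefinite, with zero last row and column. Therefore
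\[
\phi[A]=\phi[uu^*]+\int_0^1B\circ\phi'[uu^*+tB]\,dt\succeq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TB}]
By Lemma~\ref{compact}(1), along a subsequence with $\sh(T_n)\to\sigma$, both the width and $r+\sum_{j\geq2}\lambda_j$ converge to their values at $\sigma$. With compactness and Lemma~\ref{compact}(2), this gives three facts.
\begin{itemize}
\item The sequence is wide exactly when some maximal limit shape has infinite width.
\item It is split exactly when some maximal limit shape has either infinite width and $\lambda_1=\infty$, or finite width and $p\geq2$.
\item If it is not wide, then $P$ is the largest $p$ among the maximal limit shapes.
\end{itemize}
The necessity of (i)--(iii) now follows from Theorem~\ref{TA}. For the strict inequality, note that $1+(P-1)c=0$ forces $c\neq0$.

Conversely, let $c$ satisfy (i)--(iii). Choose $m\geq 1$ to exceed every exceptional integer, and also every finite $\lambda_1$ and every remainder size among the maximal limit shapes. For $\Lambda>0$, put
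\[
g:=z^m+2\Lambda Q_m,\qquad f:=cz^m+\Lambda Q_m.
\]
By Lemma~\ref{dom}, both $f$ and $g-f$ lie in $\cC_m$ for large $\Lambda$. So \eqref{easy} deals with the exceptional integers. Let $\sigma$ be a maximal limit shape.

If $\sigma$ has infinite width, then $f\in\cC_\infty$ by (ii). Also $g-f\in\cC_{\lambda_1}$, by the choice of $m$ if $\lambda_1<\infty$, and by (i) otherwise.

If $\sigma$ has finite width, then \eqref{coef} follows from (i)--(iii). When $\sigma'\neq0$ we also have $1+(p-1)c>0$, so $h$ is a polynomial, and
\[
f-h=\frac{c(1-c)}{1+(p-1)c}\,z^m+\frac{\Lambda}{p+1}\,Q_m.
\]
This lies in $\cC_m$ for large $\Lambda$. Then $(g-h,f-h)$ preserves $\sigma'$ by \eqref{easy}. There are finitely many shapes to consider, so one $\Lambda$ serves for all of them, and $(g,f)$ is a preserver.

\smallskip
\noindent$(2)\implies(1)$: In case (2.a), the facts above and Theorem~\ref{TA} give $f,g-f\in\cC_\infty$, and this suffices by \eqref{easy}. In case (2.b), $(\infty^P;0)$ is a limit shape lying above every $\sh(T_n)$, so the preservers are given by \eqref{coef} with $p=P$. These are the stated descriptions, and each is a condition on individual terms.

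\smallskip
\noindent$(1)\implies(2)$: By the first part of the theorem, for every $c$ satisfying (i)--(iii) some pair $(z^m,cz^m)$ is a preserver. Applying it to $x\one_n$ with $0<x<\rho$ shows that
\[
W_n(c):=(1,c)_{T_n}[x\one_n]\succeq0\qquad\text{for all }n,
\]
where $1$ and $c$ denote constant functions. Choose a block $U\neq[n]$ of some $T_n$, one index in $U$ and one outside. Testing the corresponding $2\times2$ submatrix on $(1,-1)^T$ gives $c\leq1$. If the sequence were not split, $c=2$ would satisfy (i)--(iii). So it is split, and if it is wide we have (2.a).

If it is not wide, then $P\geq2$, and $c=-2/(2P-1)$ satisfies (i)--(iii). As $c<0$, the diagonal of $W_n(c)$ shows that there is no free index. Choosing one index from each block gives $1+(|T_n|-1)c\geq0$, that is, $|T_n|\leq P+\frac12$. This is (2.b).
\end{proof}

\subsection{A fixed-dimensional result for polynomials}
When $g$ has few terms, the termwise description already holds for small blocks. The case $s=1$ below is proved in \cite{V}, and gives the conclusion $f=cg$ of Theorem~\ref{Vthm}.

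\begin{theorem}
Let $g=\sum_{\nu\in\mathcal N}g_\nu z^\nu$, where $|\mathcal N|=s\geq1$ and all $g_\nu>0$. Let $T$ be a subpartition of $[n]$ having a block $U$ with $s<|U|<n$. If $(g,f)$ preserves $\sh(T)$, then $f=\sum_{\nu\in\mathcal N}f_\nu z^\nu$ with real $f_\nu$. For $f$ of this form, preserving $\sh(T)$ is equivalent to:
\begin{itemize}
\item[1.] $-g_\nu/(K-1)\leq f_\nu\leq g_\nu$ for all $\nu$, if $T$ partitions $[n]$ into $K$ blocks, each of size at least $s$;
\item[2.] $0\leq f_\nu\leq g_\nu$ for all $\nu$, if $T$ has at least $s$ free indices.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $t_1,\dots,t_s\in I_1$ so that $V:=(t_k^\nu)_{k\in[s],\,\nu\in\mathcal N}$ is invertible. There are linear combinations $\ell_k(t)$ of the monomials $t^\nu$, $\nu\in\mathcal N$, such that $t^\nu=\sum_k\ell_k(t)t_k^\nu$ for all $\nu\in\mathcal N$.

Let $t\in I_1$, $0<x<\rho$ and $u:=(t_1,\dots,t_s,t,1)^T$. Place $xuu^*$ on $s+1$ indices of $U$ followed by one index outside $U$, and let $M\succeq0$ be its image. The row $\xi:=(\ell_1(t),\dots,\ell_s(t),-1,0)$ satisfies $\xi M\xi^*=0$, so $\xi M=0$. The last coordinate reads $f(xt)=\sum_k\ell_k(t)f(xt_k)$. Hence $f$ has the stated form on each $I_x$, and so on $I$. Its coefficients are real because $M$ is Hermitian.

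Put $X:=(xt_k\overline{t_l})_{k,l=1}^s$. For any real combination $\phi$ of these monomials, $\phi[X]=V\diag(\phi_\nu x^{|\nu|})V^*$, which is positive semidefinite only if all $\phi_\nu\geq0$. In case (1), the compressions of \eqref{copies} with $p=K$ show that this applies to $g-f$ and $g+(K-1)f$. In case (2), use $\one_2\otimes X$ with one copy in $U$ and the other on free indices; this gives $f[X]\succeq0$ and $(g-f)[X]\succeq0$. The converses follow from Proposition~\ref{narrow} and \eqref{easy}.
\end{proof}

\section{Proof of Theorem~\ref{TC}}\label{secC}

We reduce from the NP-complete problem of deciding whether a graph $H$ on $[N]$ has a clique of size $q$, where $2\leq q\leq N$ \cite{Karp}. By adding isolated vertices we may assume that $N$ is large. All $O$ and $o$ estimates refer to $N\to\infty$ and are uniform in the other data.

For polynomials $E,F$ and a matrix $B=(b_{ij})_{i,j=0}^q$, put
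\[
R(B):=(E+2F,F)_{\{\{1\},\dots,\{q\}\}}[B],
\]
where the index $0$ is free. We first encode the graph in this remainder, and then lift it to a dimension-free pair.

\begin{lemma}\label{gadget}
From $(H,q)$ one can compute in polynomial time rational polynomials $E=\sum_{k=0}^LE_kx^k$ and $F=\sum_{k=0}^LF_kx^k$, with $E_k>0$ and $E_k+F_k\neq0$ for $0\leq k\leq L$, such that:
\begin{itemize}
\item[1.] if $H$ has a $q$-clique, then $R(B)\not\succeq0$ for some rank-one $B\in\Pn_{q+1}((0,1))$;
\item[2.] otherwise, $R(B)\succeq0$ for all $B\in\Pn_{q+1}([0,1])$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Construction.} By the prime number theorem, $[6N^2,7N^2]$ contains $N$ distinct primes. Divide them by $10N^2$ to get $u_1,\dots,u_N\in[0.6,0.7]$. The products $u_\alpha u_\beta$ with $\alpha\leq\beta$ are distinct and lie in $[0.36,0.49]$. These products and the $u_\alpha$ are all multiples of $2\delta$, where $\delta:=1/(200N^4)$. So at most one of the functions $\tau_c(x):=\max\{0,1-|x-c|/\delta\}$ centred at these points is nonzero at any given $x$. On $[0,1]$ define
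\[
\chi(x):=\sqrt{1+x^2}\,\sum_\alpha\tau_{u_\alpha}(x)
+\frac{1+x}{4}\sum_{\substack{\alpha\leq\beta\\ \alpha,\beta\text{ nonadjacent}}}\tau_{u_\alpha u_\beta}(x),
\]
where each vertex counts as nonadjacent to itself. Put
\[
\eta:=N^{-8},\qquad \kappa:=q\eta-\Big(\frac q2+\frac18\Big)\eta^2,\qquad \psi:=\max\{\chi,\kappa\}.
\]
Then $0\leq\chi\leq\psi\leq\sqrt{1+x^2}$, $\psi-\chi\leq N\eta$ and $\psi(1)=\kappa$. Both $\chi$ and $\psi$ have Lipschitz constant $O(N^4)$.

The function $\eta\psi$ is $1$-Lipschitz, so its Bernstein polynomial of degree $L:=\eta^{-8}$ approximates it within $1/(2\sqrt L)=\eta^4/2$. Replace each sampled value by a multiple of $\eta^4/4$ within $\eta^4/2$ of it, and call the resulting polynomial $F$. Let
\[
E(x):=1+x+\sum_{k=0}^L\epsilon_kx^k,\qquad \epsilon_k\in\Big\{\frac{\eta^4}{2L+2},\frac{\eta^4}{L+1}\Big\},
\]
with $\epsilon_k$ chosen so that $E_k+F_k\neq0$. Both polynomials are computable in time polynomial in $N$, and on $[0,1]$,
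\[
|F-\eta\psi|\leq\eta^4,\qquad |E(x)-1-x|\leq\eta^4.
\]

\smallskip
\noindent\emph{The Schur complement.} Let $B\in\Pn_{q+1}([0,1])$, and write $z_i:=b_{0i}$ and $x_i:=b_{ii}$ for $1\leq i\leq q$. Raising $b_{00}$ to $1$ preserves positivity, so
\begin{equation}\label{defect}
(b_{ij}-z_iz_j)_{i,j=1}^q\succeq0.
\end{equation}
Let $D:=\diag(1+x_i)$. Let $C$ be the $q\times q$ matrix with $C_{ii}=2\chi(x_i)$ and $C_{ij}=\chi(b_{ij})$ for $i\neq j$. In operator norm, $\|C\|=O(N)$, and the lower right $q\times q$ corner of $R(B)$ is $D+\eta C+O(N^2\eta^2)$. This corner is therefore positive definite, with inverse
\[
D^{-1}-\eta D^{-1}CD^{-1}+O(N^2\eta^2).
\]
The column $(F(z_i))_i$ has entries $\eta\psi(z_i)+O(\eta^4)$ and norm $O(\sqrt N\eta)$. Hence $R(B)\succeq0$ if and only if its Schur complement
\begin{equation}\label{Delta}
\Delta=\eta\psi(b_{00})-\eta^2S_1+\eta^3S_2+O(N^3\eta^4)
\end{equation}
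is nonnegative, where
\[
S_1:=\sum_{i=1}^q\frac{\psi(z_i)^2}{1+x_i},\qquad
S_2:=\sum_{i,j=1}^qC_{ij}\frac{\psi(z_i)\psi(z_j)}{(1+x_i)(1+x_j)}\geq0.
\]
The error in \eqref{Delta} is $o(\eta^3)$. By \eqref{defect} we have $z_i^2\leq x_i$, so each term of $S_1$ is at most $1$.

Call $B=vv^T$ with $v=(1,u_{\alpha_1},\dots,u_{\alpha_q})^T$ a \emph{model matrix}; repeated vertices are allowed. For such a matrix $S_1=q$ and
\[
S_2=\frac q2+\sum_{\substack{i\neq j\\ \alpha_i,\alpha_j\text{ nonadjacent}}}
\frac{1+u_{\alpha_i}u_{\alpha_j}}{4\sqrt{(1+u_{\alpha_i}^2)(1+u_{\alpha_j}^2)}}.
\]
The sum is over ordered pairs, and each of its terms is at least $1/8$. Thus $S_2=q/2$ if $\alpha_1,\dots,\alpha_q$ form a $q$-clique, and $S_2\geq q/2+1/4$ otherwise.

\smallskip
\noindent\emph{Proof of }(1). For the model matrix of a clique, \eqref{Delta} gives $\Delta=-\eta^3/8+o(\eta^3)<0$. By continuity, $R(tB)\not\succeq0$ for $t<1$ close to $1$, and $tB$ has entries in $(0,1)$.

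\smallskip
\noindent\emph{Proof of }(2). Let $B$ be arbitrary. Since $\psi\geq\kappa$,
\begin{equation}\label{lower}
\frac{\Delta}{\eta^3}\geq\frac{q-S_1}{\eta}+S_2-\frac q2-\frac18-o(1).
\end{equation}
If $q-S_1\geq q\eta$, the right side is positive. Otherwise, for each $i$,
\[
\frac{\psi(z_i)^2}{1+z_i^2}\cdot\frac{1+z_i^2}{1+x_i}>1-N\eta.
\]
Both factors are at most $1$, so both exceed $1-N\eta$. Since $\kappa\leq1/2$, and $\chi\leq1/2$ wherever all $\tau_{u_\alpha}$ vanish, the first factor forces $\tau_{u_{\alpha_i}}(z_i)>1-N\eta$ for some vertex $\alpha_i$. Thus $|z_i-u_{\alpha_i}|\leq\delta N\eta$. The second factor gives $x_i-z_i^2\leq2N\eta$, and then $|b_{ij}-z_iz_j|\leq2N\eta$ by \eqref{defect}.

So every entry of $B$ other than $b_{00}$ is within $O(N\eta)$ of the corresponding entry of one model matrix. The sum $S_2$ does not involve $b_{00}$. It has at most $N^2$ terms, each $O(N^4)$-Lipschitz in the entries. As $H$ has no $q$-clique,
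\[
S_2\geq\frac q2+\frac14-O(N^7\eta)=\frac q2+\frac14-o(1).
\]
Now \eqref{lower} and $S_1\leq q$ give $\Delta/\eta^3\geq1/8-o(1)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}]
Take $E,F$ from Lemma~\ref{gadget}, and define polynomials $g,f$ by
\[
g_k:=\frac{(E_k+F_k)^2}{E_k}>0,\qquad f_k:=\frac{F_k(E_k+F_k)}{E_k}\qquad(0\leq k\leq L).
\]
For the shape $(\infty,1^q;1)$ we have $p=1$. So \eqref{coef} holds and $h_k=F_k^2/E_k$, which gives
\[
g-h=E+2F,\qquad f-h=F.
\]
By Theorem~\ref{TA} and Lemma~\ref{restrict}, $(g,f)$ is a preserver for $(T_n^{(q)})$ exactly when $R(B)\succeq0$ for all $B\in\Pn_{q+1}(I)$. For $I=(0,1)$ or $[0,1)$, Lemma~\ref{gadget} shows that this happens exactly when $H$ has no $q$-clique.

For $I=(-1,1)$ or $D(0,1)$, use the pair $(g(|z|^2),f(|z|^2))$. The condition becomes $R(B\circ\overline B)\succeq0$ for all $B\in\Pn_{q+1}(I)$. The matrices $B\circ\overline B$ lie in $\Pn_{q+1}([0,1))$ and include every rank-one matrix in $\Pn_{q+1}((0,1))$. So the same equivalence holds.
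\end{proof}

Theorem~\ref{TA} thus resolves everything in Question~\ref{Q} that depends on unbounded dimension. It leaves finitely many inequalities of fixed size. These disappear for the sequences in Theorem~\ref{TB}(2), and simplify in the cases of Corollary~\ref{CD}. We have not described the classes $\cC_d$ for finite $d$ over discs or symmetric intervals. Theorem~\ref{TC} shows that even over $(0,1)$, where those classes are known, the remaining inequalities admit no polynomial-time test in general unless $\mathrm P=\mathrm{NP}$.

\begin{thebibliography}{99}

\bibitem{Aronszajn} N.~Aronszajn, \emph{Theory of reproducing kernels}, Trans. Amer. Math. Soc. \textbf{68} (1950), 337--404.

\bibitem{BGKP} A.~Belton, D.~Guillot, A.~Khare and M.~Putinar, \emph{Matrix positivity preservers in fixed dimension.~I}, Adv. Math. \textbf{298} (2016), 325--368.

\bibitem{BG} L.~Bouthat and D.~Guillot, \emph{A finite-order characterization of entrywise positivity preservers}, arXiv:2608.15904 (2026).

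\bibitem{DP} S.~S.~Damase and J.~E.~Pascoe, \emph{Complete discrete Schoenberg--Delsarte theory for homogeneous spaces}, arXiv:2602.09010 (2026).

\bibitem{FH} C.~H.~FitzGerald and R.~A.~Horn, \emph{On fractional Hadamard powers of positive definite matrices}, J. Math. Anal. Appl. \textbf{61} (1977), 633--642.

\bibitem{FMP} C.~H.~FitzGerald, C.~A.~Micchelli and A.~Pinkus, \emph{Functions that preserve families of positive semidefinite matrices}, Linear Algebra Appl. \textbf{221} (1995), 83--102.

\bibitem{GKR} D.~Guillot, A.~Khare and B.~Rajaratnam, \emph{Preserving positivity for rank-constrained matrices}, Trans. Amer. Math. Soc. \textbf{369} (2017), 6105--6145.

\bibitem{GR} D.~Guillot and B.~Rajaratnam, \emph{Functions preserving positive definiteness for sparse matrices}, Trans. Amer. Math. Soc. \textbf{367} (2015), 627--649.

\bibitem{Herz} C.~S.~Herz, \emph{Fonctions op\'erant sur les fonctions d\'efinies-positives}, Ann. Inst. Fourier \textbf{13} (1963), 161--180.

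\bibitem{Karp} R.~M.~Karp, \emph{Reducibility among combinatorial problems}, in: Complexity of Computer Computations, Plenum, 1972, 85--103.

\bibitem{Khare} A.~Khare, \emph{The entrywise calculus and dimension-free positivity preservers, with an Appendix on sphere packings}, arXiv:2511.08406 (2025).

\bibitem{KT} A.~Khare and T.~Tao, \emph{On the sign patterns of entrywise positivity preservers in fixed dimension}, Amer. J. Math. \textbf{143} (2021), 1863--1929.

\bibitem{Rudin} W.~Rudin, \emph{Positive definite sequences and absolutely monotonic functions}, Duke Math. J. \textbf{26} (1959), 617--622.

\bibitem{Schoenberg} I.~J.~Schoenberg, \emph{Positive definite functions on spheres}, Duke Math. J. \textbf{9} (1942), 96--108.

\bibitem{Schur} I.~Schur, \emph{Bemerkungen zur Theorie der beschr\"ankten Bilinearformen mit unendlich vielen Ver\"anderlichen}, J. Reine Angew. Math. \textbf{140} (1911), 1--28.

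\bibitem{Vasudeva} H.~L.~Vasudeva, \emph{Positive definite matrices and absolutely monotonic functions}, Indian J. Pure Appl. Math. \textbf{10} (1979), 854--858.

\bibitem{V} P.~K.~Vishwakarma, \emph{Positivity preservers forbidden to operate on diagonal blocks}, Trans. Amer. Math. Soc. \textbf{376} (2023), 5261--5279; arXiv:2002.00332.

\end{thebibliography}

\end{document}
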